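# A Sharp Bound on Tunneling by Scarred States in Double-Well Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical and semiclassical studies correlate scarring with large level splittings in chaotic double wells. We turn this correlation into an inequality valid for every doublet. When the optimal tunneling path continues into an unstable periodic orbit, the splitting is at most the one-dimensional WKB splitting, multiplied by the weight of the state on the orbit and by an explicit factor $\kappa$, and divided by $\ln(1/\hbar)$. The factor $\kappa$ is fixed by the linearized motion and oscillates with period $2\pi\hbar$ in the action. The proof holds in any dimension and assumes nothing about ergodicity, level spacings or random matrices. Examples show that neither the logarithm nor the constant can be improved.

## I. INTRODUCTION

Tunneling between multidimensional wells proceeds mainly along the path of least imaginary action. Symmetry often makes this path continue into a short periodic orbit, and states scarred by that orbit should then tunnel fastest. Bies, Kaplan and Heller [1] observed this in a chaotic double well. Their computed splittings oscillate with the action of the orbit and are correlated with a measure of scarring. A correlation leaves two questions about an individual state open: how large can its splitting be, and how strongly must it be scarred to have a large one? We answer both in the semiclassical limit.

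We take
$$H=-\hbar^2\nabla^2+V(x,y),\qquad q=(x,y)\in\mathbb R\times\mathbb R^{d-1},\quad d\ge2, \tag{1}$$
with momenta $(\xi,\eta)$. The potential is smooth, even in $x$, and even under $y\to-y$. It satisfies $V\ge c|q|^2-C$, and its derivatives grow at most polynomially. We consider wave functions even in $y$; the odd class is treated in the same way.

Let $E_n^+$ and $E_n^-$ be the $n$th levels even and odd in $x$, counted with multiplicity, and put $\Delta E_n=E_n^--E_n^+\ge0$. The energy $E=E_n^+$ ranges over a compact interval $I$ on which three conditions hold.

**(A)** The function $U(x)=V(x,0)$ exceeds $E$ on $[0,x_1)$ and lies below $E$ on $(x_1,x_2)$. The end points are simple turning points, with $F=-U'(x_1)>0$ and $U'(x_2)>0$.

The axis then carries a periodic orbit $\gamma$, of period $T$ and action $A=\oint\xi\,dx$. Under the barrier, the solution $\bar x(t)$ of $\dot x=2\sqrt{U-E}$ with $\bar x(0)=0$ reaches $x_1$ at a time $\tau$. The barrier action is
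$$S=2\int_0^{x_1}\sqrt{U-E}\,dx. \tag{2}$$

**(B)** Among paths that start on the plane $x=0$ and end anywhere, the action
$$\int_0^\tau\left(\tfrac14|\dot q|^2+V(q)-E\right)dt \tag{3}$$
is minimized only by $(\pm\bar x(t),0)$, where it equals $S/2$. Its second variation there is positive definite.

**(C)** The orbit is unstable: its largest Floquet multiplier has modulus $e^\lambda$ with $\lambda>0$.

Condition (B) says that the axis is the optimal tunneling route. In Sec. III we verify it for potentials of the type used in Ref. [1].

In one dimension, WKB theory gives the splitting
$$\Delta_{1D}=\frac{2\hbar}{T}\,e^{-S/\hbar}. \tag{4}$$
In more dimensions, small motions across the axis are governed, in the variable $Y=y/\sqrt\hbar$, by the oscillator
$$h(x)=-\nabla_Y^2+\tfrac12\,Y\cdot\partial_y^2V(x,0)\,Y. \tag{5}$$
Let $M$ be its real-time propagator once around $\gamma$, starting from $x_1$. Let $B$ be its imaginary-time propagator along $\bar x$ from $x_1$ to $0$. Both act on even functions of $Y$. Define
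$$\theta=\frac A\hbar-\pi,\qquad \Sigma(\theta)=\sum_{k\in\mathbb Z}e^{ik\theta}M^k,\qquad \kappa=\lambda\,\|B\,\Sigma(\theta)B^*\|. \tag{6}$$

We measure scarring by the Husimi probability $m_\psi(dz)=|\langle z|\psi\rangle|^2dz/(2\pi\hbar)^d$, where $|z\rangle$ is a coherent state and $\psi$ is normalized on $x>0$. Let $\mathcal C_n$ be the span of the even states with energies in $[E-e^{-S/2\hbar},E]$. The *scar weight* $w_n(\beta)$ is the largest mass that $m_\psi$ puts within distance $\hbar^\beta$ of $\gamma$, over unit vectors $\psi\in\mathcal C_n$. Unless another level falls in this exponentially narrow window, it is simply the weight of the $n$th state.

Write $\ell=\ln(1/\hbar)$. Our principal result is the following.

**Theorem 1.** *Assume (A)–(C) and fix $0<\beta<1/2$. As $\hbar\to0$, uniformly over all doublets with $E\in I$,*
$$\Delta E_n\le\frac{\Delta_{1D}}{\ell}\left[\frac{\kappa\,w_n(\beta)}{1-2\beta}+o(1)\right]. \tag{7}$$

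Since $w_n\le1$ and $\beta$ is arbitrary, every splitting obeys
$$\Delta E_n\le(\kappa+o(1))\,\frac{\Delta_{1D}}{\ln(1/\hbar)}. \tag{8}$$
Read in the other direction, Eq. (7) says that large splittings force strong scars. If $\Delta E_n\ge\sigma\Delta_{1D}/\ell$, then a fraction at least $(1-2\beta)\sigma/\kappa-o(1)$ of the state lies within $\hbar^\beta$ of the orbit. The bound cannot be lowered by any fixed factor.

**Theorem 2.** *For every $\delta>0$ there is a potential in $d=2$ satisfying (A)–(C), and a sequence of doublets with $\hbar\to0$, such that*
$$\Delta E_n\ge(1-\delta)\,\kappa\,\frac{\Delta_{1D}}{\ell},\qquad w_n(\beta)\le1-2\beta+o(1)\quad\text{for every }\beta. \tag{9}$$

The semiclassical theory of these splittings is due to Creagh and Whelan. They derived the oscillating mean [2], expressed each splitting as a matrix element of a tunneling operator, here $B^*B$ [3], and obtained its distribution in the absence of scars [4]. The closest work to ours is that of Creagh, Lee and Whelan [5,6]. They conjectured that the eigenstate components near $\gamma$ are jointly Gaussian with covariance $\Sigma(\theta)$, and deduced the scarred distribution of splittings. That distribution has unbounded support and does not constrain any particular state. Theorem 1 shows, without the conjecture, that the top eigenvalue of the same operator controls every state.

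Reference [1] argues that splittings are cut off at $N$ times the mean, where $N$ is the number of Planck cells in a surface of section. Equation (8) lowers this to order $N/\ln N$. Rigorous work on highly excited states [7] relates the exponential rate of tunneling to the size of the state near the turning point. We know of no earlier bound on individual splittings that involves the instability of the orbit or the weight of the scar.

Several ingredients are borrowed. Eigenfunctions with logarithmic concentration on an unstable orbit were found by Colin de Verdière and Parisse [8], and for cat maps in Ref. [9]. Time-averaged wave packets are a standard tool in scar theory [10,11], and escape functions give logarithmic estimates near hyperbolic orbits [12]. The idea that extremal size constrains phase-space concentration comes from work on sup norms [13]. The use of the heat kernel for tunneling follows Simon [14].

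## II. METHOD

Constants $c,C>0$ are independent of $\hbar$ and $E$. Norms of wave functions are taken over $x>0$. We use $X=(x-x_1)/\sqrt\hbar$ and $Y=y/\sqrt\hbar$, rescaling functions so as to preserve their norms. We write $p_0=\sqrt{U(0)-E}$.

**Crossing the barrier.** Let $K=e^{-\tau(H-E)/\hbar}$, and let $\mathcal A(q,q')$ be the least value of (3) over paths from $q$ to $q'$. We use two standard results on the Feynman–Kac integral [14,15], both locally uniform in $\tau$ and the end points. First, $\hbar\ln K(q,q')\to-\mathcal A(q,q')$. Second, near end points joined by a unique nondegenerate minimizer,
$$K(q,q')=(2\pi\hbar)^{-d/2}\,|\det\partial_q\partial_{q'}\mathcal A|^{1/2}\,e^{-\mathcal A/\hbar}\,(1+O(\hbar)). \tag{10}$$

At large distances, comparison with a harmonic oscillator gives $K\le C\hbar^{-d/2}e^{(C-c|q|^2-c|q'|^2)/\hbar}$. Interior estimates for the heat equation bound the derivatives $(\hbar\partial_q)^jK$ by the size of $K$ on a neighborhood of scale $\hbar$. Interpolating between the bound for $j=2$ and Eq. (10) shows that Eq. (10) may be differentiated once, with an error $O(\hbar^{1/2})K$ in $\hbar\nabla_qK$.

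By (B), the global minima of $\mathcal A((0,y),q')$ are at $y=0$, $q'=(\pm x_1,0)$. Near the right-hand one,
$$\mathcal A=\tfrac12S+\alpha(x'-x_1)^2+Q(y,y')+\text{cubic terms}, \tag{11}$$
where $\alpha>0$ and $Q$ is a positive definite quadratic form. Symmetry in $y$ excludes mixed terms.

The transverse factor of Eq. (10) is the kernel of $B$, proportional to $e^{-Q(Y,Y')}$. In particular, $B^*$ maps the unit ball of $L^2$ into a bounded set of Schwartz functions.

For the longitudinal factor, let $j(t)$ be a Jacobi field along $\bar x$ with $j(0)=0$. Its Wronskian with $\dot{\bar x}$ is constant, so $2p_0\dot j(0)=2Fj(\tau)$. Hence $|\partial_x\partial_{x'}\mathcal A|=|\dot j(0)/2j(\tau)|=F/2p_0$.

Put $g(X)=e^{-\alpha X^2}$ and define the amplitude of a function $v$ at the turning point by
$$\chi_v(Y)=\left(\frac{F}{2\pi\sqrt\hbar}\right)^{1/2}\int g(X)\,v(X,Y)\,dX. \tag{12}$$
For $v$ even in $x$ with $\|v\|\le1$, the two wells contribute equally, and
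$$(Kv)|_{x=0}=(2/p_0)^{1/2}e^{-S/2\hbar}\left[B\chi_v+O(\hbar^{1/4})\right] \tag{13}$$
in $L^2(dY)$. Indeed, the map $v\mapsto B\chi_v$ has norm $O(\hbar^{-1/4})$. The cubic terms and the variation of the determinant alter its kernel by a relative amount $O(\hbar^{1/2})$ in Hilbert–Schmidt norm. Regions away from the minima contribute exponentially less.

For odd $v$, since $\partial_x\mathcal A=\mp p_0$ at the two minima, $\hbar\partial_x(Kv)|_{x=0}$ equals $p_0$ times the right side of Eq. (13).

The same kernel estimates give two further bounds. For $f=(Kv)|_{x=0}$ and any $k$,
$$\|\hbar\nabla_yf\|+\|(\hbar+|y|)(1+|y|)^kf\|\le C_k\,\hbar^{1/4}e^{-S/2\hbar}. \tag{14}$$
By continuity of $\mathcal A$, there is a slab $0<x<x_*$, with $x_*<x_1$, on which
$$\|Kv\|_{\rm slab}+\|\hbar\nabla Kv\|_{\rm slab}\le Ce^{-S/4\hbar}\|v\|. \tag{15}$$
Fix a smooth cutoff $\zeta(x)$ that equals $1$ near $0$ and vanishes for $x\ge x_*$.

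**From amplitudes to splittings.** The next lemma is a form of the Creagh–Whelan matrix element [3]. Its first part allows levels to be arbitrarily close.

**Lemma 1.** *For every doublet there is a unit vector $\psi\in\mathcal C_n$ with*
$$\Delta E_n\le2\hbar e^{-S/\hbar}\left(\|B\chi_\psi\|+C\hbar^{1/4}\right)^2. \tag{16}$$
*If $E_n^+$ is separated from the other even levels by at least a fixed power of $\hbar$, then $\psi$ is its eigenfunction and*
$$\Delta E_n=2\hbar e^{-S/\hbar}\left[\|B\chi_\psi\|^2+O\!\left(\hbar^{1/4}\|B\chi_\psi\|+\hbar^{1/2}\right)\right]. \tag{17}$$

*Proof.* The even and odd levels are the Neumann and Dirichlet levels of the half-space, for the form
$$\mathcal E(f)=\int_{x>0}\hbar^2|\nabla f|^2+(V-E)|f|^2 .$$
Let $u$ be a real unit vector in the span of the first $n$ even states, and put $D=\langle u,(E-H)u\rangle\ge0$. On this span $-C\le H-E\le0$. Therefore $u=Kv$ with $\|v\|\le1$, and $(E-H)u=Kv'$ with $\|v'\|\le CD^{1/2}$.

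Set $L=\zeta(x)e^{-p_0x/\hbar}u(0,y)$, so that $u-L$ vanishes on $x=0$. Equation (13) gives $\|L\|\le Ce^{-S/2\hbar}$. On the slab, $|V(x,y)-V(0,0)|\le C(x^2+|y|^2)(1+|y|)^k$ for some $k$. Integrating over $x$ and using Eq. (14),
$$\mathcal E(L)=\hbar p_0\|u(0,\cdot)\|^2+O(\hbar^{3/2}e^{-S/\hbar}).$$
By Eq. (15), the cross term obeys
$$|\langle(E-H)u,L\rangle|\le CD^{1/2}e^{-3S/4\hbar}\le\tfrac14D+Ce^{-3S/2\hbar}.$$
Consequently
$$\mathcal E(u-L)\le-\tfrac12D+\hbar p_0\|u(0,\cdot)\|^2+C\hbar^{3/2}e^{-S/\hbar}. \tag{18}$$

The linear map $u\mapsto u-L$ is injective, so its image is an $n$-dimensional Dirichlet trial space. By the min–max principle, $\Delta E_n$ is at most the maximum of $\mathcal E(u-L)/\|u-L\|^2$.

This maximum is nonnegative, so at the maximizer Eq. (18) forces $D\le Ce^{-S/\hbar}$. The part of $u$ with energies below $E-e^{-S/2\hbar}$ then has norm $O(e^{-S/4\hbar})$. Both $u$ and $v$ are therefore exponentially close to a unit vector $\psi\in\mathcal C_n$. Inserting Eq. (13) into Eq. (18) gives Eq. (16).

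Now suppose the level is isolated, and let $\psi^-$ be the odd eigenfunction. By Eqs. (15) and (16), the even extension of $(1-\zeta)\psi^-$ solves the eigenvalue equation at $E$ up to an exponentially small error. It is thus exponentially close to $\pm\psi$, and we choose the plus sign. Green's identity gives Herring's formula
$$\Delta E_n\,\langle\psi,\psi^-\rangle=\hbar^2\int\psi\,\partial_x\psi^-\big|_{x=0}\,dy .$$
Equation (13) and its odd counterpart now give Eq. (17). ∎

We replace $\psi$ by $u=(1-\zeta)\psi$, extended by zero to $x<0$. This changes $\chi$ and the Husimi measure by exponentially small amounts. It also gives $\|(H-E)u\|=O(\hbar^\infty)$, meaning smaller than any power of $\hbar$.

**Motion along the orbit.** Let $\varphi$ range over a bounded set of Schwartz functions. We first note that
$$|\langle\varphi,M^k\varphi\rangle|\le Ce^{-\lambda|k|/2}. \tag{19}$$
To see this, write the $k$th power of the monodromy matrix as a dilation between two orthogonal symplectic maps. The quantizations of the latter preserve bounded sets of Schwartz functions. The dilation has Jacobian at least $e^{\lambda|k|}$, and its matrix element is at most the inverse square root of the Jacobian times a sup norm and an $L^1$ norm. It follows that the series for $B\Sigma B^*$ converges in norm to a nonnegative operator, continuous in $(E,\theta)$.

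Propagate $\Phi_0=g(X)\varphi(Y)$ in the quadratic approximation about the orbit $(x_t,\xi_t)$ that starts at the turning point:
$$\Phi_t=\hbar^{-d/4}\exp\left\{\frac i\hbar\left[\int_0^t\xi\,dx+\xi_t(x-x_t)\right]\right\}g_t\!\left(\frac{x-x_t}{\sqrt\hbar}\right)\varphi_t\!\left(\frac y{\sqrt\hbar}\right).$$
Here $g_t$ evolves under $-\partial_X^2+\frac12U''(x_t)X^2$, and $\varphi_t$ under $h(x_t)$. The neglected part of $V$ is cubic, so Duhamel's formula gives the usual estimate [16]
$$\|\Phi_t-e^{-it(H-E)/\hbar}\Phi_0\|\le C\hbar^{1/2}e^{C|t|}. \tag{20}$$

**Lemma 2.** *Let $t_0$ be a sufficiently small fixed multiple of $\ell$, and put*
$$\Psi=\left(\frac F{2\pi\sqrt\hbar}\right)^{1/2}\frac1{t_0}\int_{t_0}^{2t_0}\Phi_t\,dt .$$
*Then*
$$\langle\varphi,\chi_u\rangle=\langle\Psi,u\rangle+O(\hbar^{1/5}),\qquad \|\Psi\|^2=\frac{\langle\varphi,\Sigma(\theta)\varphi\rangle+o(1)}{t_0}. \tag{21}$$

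*Proof.* The first relation follows from Eqs. (12) and (20), because $e^{-it(H-E)/\hbar}u=u+O(\hbar^\infty)$.

For the second, note that the longitudinal monodromy fixes the velocity vector and is therefore a shear. The longitudinal packets are thus Gaussians of phase-space width $O(\sqrt\hbar\,\ell)$. Hence $\langle\Phi_{t'},\Phi_t\rangle=O(\hbar^\infty)$ unless $t-t'=kT+r$, with $k$ an integer and $|r|\le C\sqrt\hbar\,\ell^2$. For such times, Eq. (20) lets us replace the overlap by $\langle\Phi_0,\Phi_{kT+r}\rangle$, with error $O(\hbar^{1/2}e^{Ct_0})$.

The velocity vector turns once per period, which gives the Maslov factor $-1$. So $g_{kT}=(-1)^ke^{ik\alpha'X^2}g$ for a real constant $\alpha'$. Also $\xi_{kT+r}=Fr+O(r^3)$ and $x_{kT+r}=x_1+O(r^2)$. To the same accuracy,
$$\Phi_{kT+r}=e^{ik\theta}\,e^{iFrX/\sqrt\hbar}\,e^{ik\alpha'X^2}g(X)\,(M^k\varphi)(Y).$$
Integration over $r$ produces $(2\pi\sqrt\hbar/F)\,\delta(X)$. Restricting it to $|r|\le C\sqrt\hbar\,\ell^2$ costs only $O(\hbar^\infty)$. Since $g(0)=1$,
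$$\|\Psi\|^2=\frac1{t_0^2}\sum_k(t_0-|k|T)_+\,e^{ik\theta}\langle\varphi,M^k\varphi\rangle+O(\hbar^{1/2}e^{Ct_0}).$$
Equation (19) completes the proof. ∎

## III. RESULTS

We first prove Theorem 1. A large amplitude at the turning point implies a large flux away from the orbit, and a large flux toward it. Each flux takes a logarithmically long time to cross the tube of radius $\hbar^\beta$, and so places a definite amount of probability there.

It suffices to consider a sequence $\hbar\to0$ along which $E$, $e^{i\theta}$, $w_n(\beta)$ and $\ell\|B\chi_u\|^2$ converge. Call the last two limits $w$ and $R$, allowing $R=\infty$ for now. Let $\Lambda$ be the limit of $\lambda/T$.

**The outgoing flux.** Split the transverse variables $(y,\eta)$ along $\gamma$ into two invariant components. The component $a$ belongs to the multipliers that have the largest modulus at the limiting energy, and $b$ belongs to the rest.

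By Floquet theory there is a number $0<\Lambda'<\Lambda$ with the following property. For any small $\varepsilon>0$, norms can be chosen, smoothly along $\gamma$, so that under the linearized flow at nearby energies
$$\left|\frac{d}{dt}\ln|a|-\Lambda\right|\le\varepsilon,\qquad \frac d{dt}\ln|b|\le\Lambda'. \tag{22}$$
Extend $a$ and $b$ off $\gamma$ by using the nearest point of $\gamma$ in the $(x,\xi)$ plane. Within distance $\hbar^\beta$ of $\gamma$, the exact and linearized transverse equations differ by $O(\hbar^\beta)(|a|+|b|)$.

We call $|b|\le c_0|a|$ the outgoing cone. Choose $c_0$ so small that this cone meets the corresponding cone for the reversed flow only at the origin. Near $\gamma$ define
$$s=\frac1\ell\ln\frac{|a|}{\sqrt\hbar},\qquad P=f_1\!\left(\frac{H_{\rm cl}-E}{\hbar^\beta}\right)f_2\!\left(\frac{|b|^2}{|a|^2}\right),$$
where $H_{\rm cl}$ is the classical Hamiltonian. The smooth cutoffs $f_1,f_2$ take values in $[0,1]$ and equal $1$ near zero. The support of $f_1$ is small, and $f_2$ is nonincreasing and vanishes beyond $c_0^2$.

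Let $\Theta\ge0$ be smooth and compactly supported in $(0,\frac12-\beta)$. Then $G=P\,\Theta(s)$ is supported in the outgoing cone, within $\hbar^\beta$ of $\gamma$. On its support, Eq. (22) gives
$$\dot P\ge0,\qquad|\ell\dot s-\Lambda|\le2\varepsilon,$$
where dots denote derivatives along the exact classical flow.

Each phase-space derivative of $G$ costs at most $\hbar^{-\beta'}$, for some $\beta'<1/2$. The same is true of $\dot G$, because $f_1$ is conserved and the transverse velocity vanishes at $y=\eta=0$. For such symbols the Weyl calculus [17] gives
$$\frac i\hbar[H,{\rm Op}(G)]={\rm Op}(\dot G)+O(\hbar^{2-3\beta'}),\qquad \langle u,{\rm Op}(\dot G)u\rangle=\int\dot G\,dm_u+O(\hbar^{1-2\beta'}).$$
The commutator has expectation $O(\hbar^\infty)$ in $u$. Dropping the nonnegative term $\dot P\,\Theta$ and multiplying by $\ell$, we obtain
$$\int\Theta'(s)\,P\,\ell\dot s\,dm_u\le o(1). \tag{23}$$

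Push the positive measure $P\,\ell\dot s\,m_u$ forward by $s$, and pass to a subsequence that converges on $(0,\frac12-\beta)$. By Eq. (23) the limit has a nonnegative distributional derivative. It is therefore $J(s)\,ds$ with $J$ *nondecreasing*.

Let $w_+$ be the lower limit of the mass of $m_u$ in the outgoing cone within $\hbar^\beta$ of $\gamma$. For small $s_0>0$ it follows that
$$w_+\ge\frac{J(3s_0)\,(\frac12-\beta-3s_0)}{\Lambda+2\varepsilon}. \tag{24}$$

**The amplitude bounds the flux from below.** Take $t_0=s_0\ell/\Lambda$ in Lemma 2. For $t_0\le t\le2t_0$, the Husimi measure of $\Phi_t$ satisfies
$$e^{(\Lambda-2\varepsilon)t}\le\frac{|a|}{\sqrt\hbar}\le e^{(\Lambda+2\varepsilon)t},\qquad\frac{|b|}{\sqrt\hbar}\le e^{(\Lambda'+\varepsilon)t} \tag{25}$$
outside a set of mass $O(e^{-\varepsilon t_0})$.

To check this, recall that the Husimi distribution of a linear form is its quantum distribution smoothed on the scale $\sqrt\hbar$. The quantum distribution is transported exactly by the linearized flow. The upper bounds then follow from Eq. (22) and Chebyshev's inequality. For the lower bound, a component of $a$ pulls back to a linear form of norm at least $ce^{(\Lambda-\varepsilon)t}$, and a unit linear form has a bounded probability density in the state $\varphi$.

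In addition, $(x,\xi)$ lies within $\sqrt\hbar\,\ell^2$ of $(x_t,\xi_t)$, up to mass $O(\hbar^\infty)$. For small $s_0$ and $\varepsilon$, all these points belong to
$$\mathcal G=\left\{P=1,\quad s_0(1-3\varepsilon/\Lambda)\le s\le2s_0(1+3\varepsilon/\Lambda)\right\}.$$

A given phase-space point is this close to $(x_t,\xi_t)$ only for a set of times of measure $O(\sqrt\hbar\,\ell^3)$. Applying the Cauchy–Schwarz inequality to the time integral defining $\Psi$ therefore gives
$$m_\Psi(\mathcal G^c)\le C\ell^2e^{-\varepsilon t_0}+O(\hbar^\infty),$$
which is bounded by a positive power of $\hbar$.

Now expand $\langle\Psi,u\rangle$ in coherent states and split the integral between $\mathcal G$ and its complement:
$$|\langle\Psi,u\rangle|\le\|\Psi\|\,m_u(\mathcal G)^{1/2}+m_\Psi(\mathcal G^c)^{1/2}.$$
Take $\varphi=B^*f$ in Eq. (21) and maximize over unit vectors $f$. This yields
$$\ell\,\|B\chi_u\|^2\le\frac\Lambda{s_0}\,\|B\Sigma B^*\|\,m_u(\mathcal G)+o(1). \tag{26}$$
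In particular, $R$ is finite. Because $J$ is nondecreasing,
$$\limsup m_u(\mathcal G)\le\frac{J(3s_0)\,s_0(1+9\varepsilon/\Lambda)}{\Lambda-2\varepsilon}.$$
Combining this with Eqs. (24) and (26),
$$\left(\tfrac12-\beta-3s_0\right)R\le(1+O(\varepsilon))\,\Lambda\,\|B\Sigma B^*\|\,w_+ . \tag{27}$$

Reversing time gives the same inequality for the mass $w_-$ in the incoming cone. The two cones are disjoint, so $w_++w_-\le w$. Adding the two inequalities, and letting first $\varepsilon$ and then $s_0$ tend to zero, gives
$$(1-2\beta)R\le\Lambda\|B\Sigma B^*\|\,w .$$
By Eqs. (4) and (16), $\limsup\ell\,\Delta E_n/\Delta_{1D}\le TR$. Since $T\Lambda=\lambda$, this proves Theorem 1. ∎

**Dependence on the action.** In $d=2$ the constant can be made more explicit. On even functions, $M=e^{-i\pi n_c/2}e^{-i\lambda\hat D}$. Here $\hat D$ generates dilations in the stable and unstable coordinates, and $n_c$ counts the half-turns of the unstable direction. Poisson summation gives
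$$\Sigma(\theta)=\frac{2\pi}\lambda\sum_k\delta(e_k-\hat D),\qquad e_k=\frac{\theta-\pi n_c/2+2\pi k}{\lambda}.$$
Each term has rank one. With $\rho(e)={\rm Tr}\,[B\,\delta(e-\hat D)B^*]$ we therefore have
$$2\pi\max_k\rho(e_k)\le\kappa\le2\pi\sum_k\rho(e_k). \tag{28}$$

The function $\rho$ decays exponentially, since its Fourier transform is a Gaussian trace that is analytic and integrable in a strip. Suppose $\lambda$ is small and $B$ is held fixed in these coordinates. Then $\kappa$ is of order one near $A=2\pi\hbar(k+\frac12+\frac{n_c}4)$, which is the scarring condition of Ref. [1]. Halfway between these values it is $O(e^{-c/\lambda})$. Antiscarring, known as a suppression of the mean [18], thus lowers the ceiling (8) for every state at those actions.

**Potentials satisfying (B).** Let $V=f(x^2)+W(x,y)$, where $f''>0$, $W\ge c|y|^2$, and $W(x,0)=0$ for $|x|\le x_1$.

The path $\bar x$ is a positive zero mode of $\mathcal L=-\frac14\partial_t^2+f'(\bar x^2)$, with a Dirichlet condition at $0$ and a Neumann condition at $\tau$. Hence $\mathcal L\ge0$. The part of the action (3) containing $\dot x$ and $f$ exceeds $S/2$ by
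$$\langle x,\mathcal Lx\rangle+\int_0^\tau\left[f(x^2)-f(\bar x^2)-f'(\bar x^2)(x^2-\bar x^2)\right]dt. \tag{29}$$
By convexity this vanishes only for $x=\pm\bar x$, and its second variation there is positive definite. The remaining part is at least $\int(\frac14|\dot y|^2+c|y|^2)\,dt$. This proves (B).

A unique nondegenerate minimum survives small smooth perturbations. So (B) holds for the coupled quartic wells of Ref. [1], with positive Gaussian bumps, whenever the tails of the bumps on the barrier segment are small enough. We have not checked the particular parameter values used there.

**Proof of Theorem 2.** Take $d=2$ and
$$V=U(x)+\mu^2W(y)+Z(x)y^2, \tag{30}$$
with $\mu$ small and the following smooth even functions:

- $U=\omega^2f(x^2)$, with $f''>0$, $1\le\omega\le2$, and $U=\frac14\omega^2(|x|-1)^2$ for $|x|\ge\frac14$.
- $W\ge-y^2$, with equality for $|y|\le1$. It has a single positive zero $y_0$, which is simple, and equals $y^2$ for large $|y|$.
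- $Z\ge0$ equals $1$ for $|x|\le\frac18$ and vanishes for $|x|\ge\frac14$.

We work near $E_*=\omega^2/16$, where $x_1=\frac12$ and $T=2\pi/\omega$. Along $\gamma$ the oscillator (5) is $h_\mu=-\partial_Y^2-\mu^2Y^2$, so $\lambda=2\mu T$.

To verify (B), use Eq. (29) for the $x$-part of the action. If that part exceeds $S/2+1$, the $y$-part, which is at least $-C\mu^2$, cannot compensate. Otherwise $\int\dot x^2dt\le C$, so the path stays in $|x|\le\frac18$ for a time independent of $\mu$. The $y$-part is then at least $c\int(\dot y^2+y^2)\,dt$ for all small $\mu$, including $\mu=0$.

*Transverse states.* The following calculation is the separatrix analysis of Ref. [8]. Let $f_\nu$ be the even solution of $h_\mu f_\nu=\nu f_\nu$, normalized so that as $Y\to+\infty$
$$f_\nu(Y)=\left(\frac2{\mu Y}\right)^{1/2}\left[\cos\left(\frac{\mu Y^2}2+\frac\nu{2\mu}\ln Y+{\rm const}\right)+O(Y^{-2})\right].$$
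On even functions, $\delta(\nu-h_\mu)=|f_\nu\rangle\langle f_\nu|/4\pi$. Moreover,
$$\int_{|Y|<Y_0}f_\nu^2\,dY=\frac2\mu\ln Y_0+O(1). \tag{31}$$

An even eigenfunction of $-\hbar^2\partial_y^2+\mu^2W$, with eigenvalue $\hbar\nu$ and $|\nu|\le1$, is a multiple of $f_\nu$ on $|y|\le1$. The region $|y|>1$ contains only simple turning points, so by the usual WKB and Airy estimates it adds $O(1)$ to the integral (31). The normalized eigenfunction is therefore $(\mu/\ell)^{1/2}(1+o(1))f_\nu$ on $|y|\le1$. Its mass in $|y|\le2\hbar^\beta$ tends to $1-2\beta$.

Match the even solution to the decaying one at $y=1$. By the Wronskian identity, the $\nu$-derivative of their phase difference is the total mass on $y>0$ for unit WKB amplitude, namely $\ell/4\mu+O(1)$. The eigenvalues $\nu_j$ are thus spaced by $(4\pi\mu/\ell)(1+o(1))$.

*Isolated doublets.* The potential is separable throughout a neighborhood of the allowed region. By Agmon estimates [19], the even levels near $E_*$ are
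$$\hbar\omega(m+\tfrac12)+\hbar\nu_j+O(\hbar^\infty),$$
and isolated eigenfunctions are products up to the same error. Let $1/\hbar$ run through the integers. Choose $j$ with $\nu_j\to0$, and $m$ with $E\to E_*$. Since $A=TE$, we have $\theta\to0$ modulo $2\pi$.

The distance to a level with a different $m$ varies with $\omega$ at a rate of at least $\hbar$. Only $O(\hbar^{-2})$ levels are relevant, so the set of $\omega$ for which one comes within $\hbar^5$ has measure $O(\hbar^2)$. By the Borel–Cantelli lemma we can fix $\omega$ so that our level is eventually isolated, and Eq. (17) applies.

The projector on the $m$th harmonic state is the average over one period of the longitudinal propagator, taken relative to that state's energy. The $k=0$ term in the proof of Lemma 2 then shows that the longitudinal factor in $|\chi_\psi|^2$ tends to $1/T$. Hence
$$\frac{\ell\,\Delta E_n}{\Delta_{1D}}\longrightarrow\kappa_0=\mu\|Bf_0\|^2=2\mu\int_{-\infty}^\infty\Gamma(t)\,dt,\qquad\Gamma(t)={\rm Tr}\left(Be^{-ith_\mu}B^*\right). \tag{32}$$
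The mass estimate above also gives $w_n(\beta)\le1-2\beta+o(1)$.

*Comparison with $\kappa$.* Bound the norm in Eq. (6) by the trace, and compare the resulting sum with an integral. At $\theta=0$,
$$\kappa\le2\mu T\sum_k\Gamma(kT)\le\kappa_0+2\mu T\int|\Gamma'(t)|\,dt. \tag{33}$$

The kernel of $B^*B$ has the form $a_0\exp[-\frac12a_1(Y^2+Y'^2)+a_2YY']$. As $\mu\to0$ its coefficients have limits with $a_0>0$ and $a_1>|a_2|$. A Gaussian integration gives the trace over even functions:
$$\Gamma(t)=a_0\sqrt{\frac\pi2}\,\sum_\pm z_\pm^{-1/2},\qquad z_\pm=2a_1\cosh2\mu t\pm2a_2+i\,(a_1^2-a_2^2-\mu^2)\frac{\sinh2\mu t}\mu .$$
Since ${\rm Re}\,z_\pm>0$, we have ${\rm Re}\,z_\pm^{-1/2}\ge|2z_\pm|^{-1/2}$. Also $|z_\pm|\le C(1+|t|)$ for $|t|\le1/\mu$. Together these give $\kappa_0\ge c\sqrt\mu$.

On the other hand, $|z_\pm'|\le C\cosh2\mu t$ and $|z_\pm|\ge c(1+|\sinh2\mu t|/\mu)$. Using $\sinh(2\mu t)/\mu$ as the integration variable gives $\int|\Gamma'|\,dt\le C$, uniformly in $\mu$. Equation (33) now yields $\kappa\le(1+C\sqrt\mu)\,\kappa_0$. Taking $\mu$ small proves Theorem 2. ∎

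The example does not need the whole well to be separable. Add a term $rV_1$, with $0\le r\le1$, where $V_1\ge0$ is any smooth compactly supported function with the two symmetries. Require only that $V_1$ vanish near the barrier segment and near the rectangles $x_1\le|x|\le x_2$, $|y|\le y_0$. Then (A)–(C), $B$ and $M$ are unchanged near $E_*$, and $\|V_1\psi\|=O(\hbar^\infty)$.

Compress $H+rV_1$ to the even states orthogonal to $\psi$. Suppose a unit eigenvector $v$ of this compression has its eigenvalue within $\hbar^5/4$ of $E$. Isolation at $r=0$ forces $\|V_1v\|\ge c\hbar^5$, so that eigenvalue increases with $r$ at a rate $\langle v,V_1v\rangle\ge c\hbar^{10}$. There are $O(\hbar^{-2})$ relevant eigenvalues, so the set of $r$ for which one lies within $\hbar^{15}$ of $E$ has measure $O(\hbar^3)$. For almost every $r$, our level therefore stays isolated and Eq. (9) continues to hold.

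## IV. CONCLUSIONS

We have shown that the relation between scarring and tunneling holds state by state, as an inequality with an optimal constant. When the tunneling path leads into an unstable orbit, no doublet can split by more than $(\kappa+o(1))\Delta_{1D}/\ln(1/\hbar)$. A splitting of that order requires a finite fraction of the state to collapse onto the orbit. If the scar weights tend to zero, all splittings are $o(\Delta_{1D}/\ell)$. The result needs only one unstable direction, so it applies equally to many-dimensional wells.

The bound is asymptotic, and we give no rate for its $o(1)$ term. It therefore does not account for the peak heights found in Ref. [1] at moderate $\hbar$. Nor does it prove the statistical conjecture of Ref. [5], which concerns typical states. Finally, the examples that approach the bound have an unbroken separatrix. Whether a smooth well with fully chaotic motion can reach the same ceiling is a question we leave open.
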